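\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ur}{\mathrm{ur}}

\numberwithin{equation}{section}

\title{Sums of Two Genus One Curves with Equal Period and Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/K$ be an elliptic curve over a number field. We prove that every element of the Weil-Ch\^atelet group $H^1(K,E)$ is a sum of two classes whose period equals their index, and we control the period of the summands. A class of squarefree period $n>1$ is, in infinitely many ways, a sum of two classes of period and index $n$. For arbitrary $n$ the same holds with $n\gcd(n,c)$ in place of $n$, where $c$ depends only on $E/K$. Consequently, the visibility dimension of a class in $H^1(K,E)$ is at most linear in its period.
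\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. Every homogeneous space $C$ of $E$ has a class $[C]$ in the Weil-Ch\^atelet group $H^1(K,E)$. The order of this class is the period $P(C)$, and the least positive degree of a $K$-rational divisor on $C$ is the index $I(C)$. For $n\geq3$, the index divides $n$ exactly when $C$ can be embedded in $\mathbb P^{n-1}_K$ as a genus one normal curve of degree $n$.

Lang and Tate \cite{LangTate} showed that $P(C)\mid I(C)\mid P(C)^2$. The two invariants agree over local fields \cite{Lichtenbaum}. They also agree over $K$ when $C$ has points over every completion \cite{CasselsIV}, or over every completion but one \cite{Olson}. The first examples over a number field with $P(C)\neq I(C)$ are due to Cassels \cite{CasselsV}. Clark and Sharif \cite{ClarkSharif} proved that every $E/K$ has infinitely many homogeneous spaces of period $n$ and index $n^2$ for each $n>1$, and they expect this to be the typical behavior. Sharif \cite{Sharif} showed that all intermediate indices occur.

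It is then natural to ask how much of $H^1(K,E)[n]$ is generated by the curves of index dividing $n$, and how many summands are needed. To our knowledge, this question has not been treated for $n>2$. In terms of O'Neil's period-index obstruction map \cite{ONeil}
\[
 \Ob_n:H^1(K,E[n])\longrightarrow\Br(K),
\]
two summands suffice for the image of $\eta\in H^1(K,E[n])$ provided that the system
\begin{equation}\label{system}
 \Ob_n(\xi)=0,\qquad \Ob_n(\eta+\xi)=0
\end{equation}
has a solution $\xi\in H^1(K,E[n])$. For a single equation $\Ob_n(\xi)=\beta$, Antieau, Auel and Scavia \cite[Theorem 1.3]{AAS} recently proved a local-global principle, assuming that the Galois action on $E[2n]$ has large image. Our main result makes no assumption on $E$.

\begin{theorem}\label{mainthm}
Let $E/K$ be an elliptic curve over a number field. There is a positive integer $c=c(E,K)$ with the following property. Let $[C]\in H^1(K,E)$ have period $n>1$, and put
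\[
 N=\begin{cases} n&\text{if $n$ is squarefree},\\ n\gcd(n,c)&\text{otherwise}.\end{cases}
\]
Then there are infinitely many pairs $[C_1],[C_2]\in H^1(K,E)$ such that
\[
 [C]=[C_1]+[C_2],\qquad P(C_1)=I(C_1)=P(C_2)=I(C_2)=N.
\]
\end{theorem}

By the theorem of Clark and Sharif, the number of summands cannot be lowered. Theorem \ref{mainthm} answers the above question completely when $n$ is squarefree or prime to $c$. For the remaining $n$ it falls short of a complete answer: we do not know whether one can always take $N=n$.

We give two applications. A class in $H^1(K,E)$ is \emph{visible} in an abelian variety $J\supset E$ if its image in $H^1(K,J)$ is zero \cite{CremonaMazur}. Agashe and Stein \cite{AgasheStein} showed that a class of period $n$ is visible in dimension at most $n^2$, and at most $n$ if it is everywhere locally trivial. For $n=2$, an abelian surface always suffices \cite{Klenke}. We obtain a bound which is linear in $n$ without any local condition.

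\begin{corollary}\label{cor}
Keep the notation of Theorem \ref{mainthm}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $[C]$ is visible in an abelian variety over $K$ of dimension $2N-1$.
\item Let $\alpha\in\Br(E)$ have order $n$ and vanish at the origin. Then $\alpha$ is represented over $K(E)$ by $D_1\otimes D_2$, where the $D_i$ are unramified division algebras of degree $N$. In particular, if $N=n$ and the division algebra of $\alpha$ has degree $n^2$, then that algebra is decomposable.
\end{enumerate}
\end{corollary}

The idea of the proof is as follows. Lichtenbaum's theorem solves \eqref{system} over each completion. We look for a global class $\xi$ which agrees with these solutions on a finite set $S$ and ramifies at only \emph{one} place $w\notin S$. The reciprocity law then gives both equations at $w$ at the same time. Such a class exists when $E[n]$ is a cyclic Galois module and $H^1(\Gal(K(E[n])/K),E[n])=0$, and the constant $c$ absorbs the failure of these two conditions. For a reducible module of odd prime level, we take $\xi$ in the cohomology of a stable line. Period $2$ is handled by linear algebra.

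The use of reciprocity at a single place goes back to Olson \cite{Olson}, and the choice of auxiliary places by the Chebotarev density theorem and global duality is a standard method (see, for example, \cite{MazurRubin}). Correcting an obstruction by a class from a rational cyclic subgroup is a device used by Shang and Niu \cite[Section 3]{ShangNiu}. The dimension count for period $2$ is the one applied to cubic extensions by Bass and Tate \cite{BassTate}.

\subsection{Organization of the paper}
Section 2 collects the properties of the obstruction map and of the Galois action on torsion points that we need.

Section 3 constructs cohomology classes with prescribed localizations and one auxiliary place of ramification.

Section 4 contains the proofs of Theorem \ref{mainthm} and Corollary \ref{cor}.

\section{On the obstruction map and the torsion points}

\subsection{Obstruction map and Tate pairing}
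Let $F$ be a field containing $K$, and let $n\geq2$. We write the Kummer sequence as
\[
 0\longrightarrow E(F)/nE(F)\xrightarrow{\ \kappa_n\ }H^1(F,E[n])\xrightarrow{\ \rho\ }H^1(F,E)[n]\longrightarrow0.
\]
The middle group classifies pairs $(C,D)$, where $D$ is an $F$-rational divisor class of degree $n$ on the homogeneous space $C$. The element $\Ob_n(C,D)\in\Br(F)$ is the obstruction to representing $D$ by an $F$-rational divisor. Let
\[
 T:H^1(F,E[n])\times H^1(F,E[n])\longrightarrow\Br(F)[n]
\]
be the cup product induced by the Weil pairing $e_n$, whose sign is chosen so that (ii) below holds. The following facts are proved in \cite{ONeil} and \cite[Section 2]{ClarkSharif}; see also \cite{CFOSS}.

\begin{proposition}\label{ob}
The map $\Ob_n$ commutes with extension of $F$ and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It takes values in $\Br(F)[n]$ and vanishes on the image of $\kappa_n$.
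\item We have $\Ob_n(a\xi)=a^2\Ob_n(\xi)$ for $a\in\Z$, and
\[
 \Ob_n(\xi+\eta)=\Ob_n(\xi)+\Ob_n(\eta)+T(\xi,\eta).
\]
\item A class in $H^1(F,E)[n]$ has index dividing $n$ if and only if it has a lift $\xi$ with $\Ob_n(\xi)=0$.
\item If $j:E[n]\to E[dn]$ is the inclusion, then $\Ob_{dn}(j_*\xi)=d\Ob_n(\xi)$.
\end{enumerate}
\end{proposition}

If $nR=Q$, then $dnR=dQ$. Hence, in the situation of (iv),
\begin{equation}\label{level}
 j_*\kappa_n(Q)=d\,\kappa_{dn}(Q)\qquad (Q\in E(F)).
\end{equation}

For a cohomology class $\xi$ over $K$ and a place $v$, we write $\xi_v$ for the restriction of $\xi$ to $K_v$. A finite set $S$ of places is \emph{admissible for $n$} if it contains the Archimedean places, the places dividing $n$, and the places of bad reduction of $E$. For $v\notin S$, the module $E[n]$ is unramified, and
\begin{equation}\label{unram}
 \kappa_n(E(K_v))=H^1_{\ur}(K_v,E[n])
\end{equation}
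(see \cite[Chapter I, Section 3]{Milne}).

\begin{lemma}\label{reciprocity}
Let $S$ be admissible for $n$, let $w\notin S$, and let $\xi\in H^1(K,E[n])$ be unramified outside $S\cup\{w\}$. If $\Ob_n(\xi_v)=0$ for all $v\in S$, then $\Ob_n(\xi)=0$.
\end{lemma}

\begin{proof}
By \eqref{unram} and Proposition \ref{ob}(i), the class $\Ob_n(\xi)$ has invariant zero at every place other than $w$. Its invariants add up to zero, so the invariant at $w$ vanishes too. The Brauer-Hasse-Noether theorem gives the result.
\end{proof}

\begin{lemma}\label{local}
For every $\eta\in H^1(K,E[n])$ and every place $v$, there is a point $Q_v\in E(K_v)$ such that $\Ob_n(\eta_v+\kappa_n(Q_v))=0$.
\end{lemma}

\begin{proof}
The index of $\rho(\eta_v)$ equals its period. This is Lichtenbaum's theorem \cite{Lichtenbaum} if $v$ is finite, and is clear if $v$ is Archimedean. So this index divides $n$, and Proposition \ref{ob}(iii) applies.
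\end{proof}

\subsection{The Galois action on torsion points}
Put $G_N=\Gal(K(E[N])/K)$. For a positive integer $m$ and a prime $p$, we denote by $m_p$ the largest power of $p$ dividing $m$. We use the standard fact that, if a central element of a group $G$ acts on a module $M$ as multiplication by an integer $t$, then $t-1$ annihilates $H^1(G,M)$.

\begin{proposition}\label{image}
There is a positive integer $m$ such that, for every prime $p$ and every power $N$ of $p$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m_pE[N]\subset\Z[G_N]\,P$ for some $P\in E[N]$;
\item $m_pH^1(G_N,E[N])=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_p=\operatorname{End}_{\Z_p}(T_pE)$ if $E$ has no complex multiplication over $\overline K$, and let $R_p=\operatorname{End}(E_{\overline K})\otimes\Z_p$ otherwise. In both cases $T_pE$ is a cyclic $R_p$-module. In the second case this holds because a proper ideal of a quadratic order is invertible. Let $\Gamma_p$ be the image of $\Gal(\overline K/K)$ in $\operatorname{Aut}(T_pE)$. By Serre \cite[Sections 4.4 and 4.5]{Serre}, $\Gamma_p$ contains an open subgroup of $R_p^\times$ for every $p$, and contains $R_p^\times$ for almost every $p$. We can therefore choose a multiple $m$ of $6$ such that
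\[
 \Gamma_p\supset 1+m_pR_p\quad(p\mid m),\qquad \Gamma_p\supset R_p^\times\quad(p\nmid m).
\]
Let $P\in E[N]$ be the image of a generator of $T_pE$ over $R_p$.

If $p\mid m$, then every element of $m_pR_p$ is a difference of two elements of $\Gamma_p$, which gives (i). The scalar $1+m_p$ lies in $\Gamma_p$, which gives (ii).

If $p\nmid m$, then $p\geq5$. For $r\in R_p$, the polynomial $\det(r+t)$ in $t$ has at most two roots modulo $p$, so $r+t\in R_p^\times$ for some $t\in\{1,2,3\}$. Thus $r=(r+t)-t$ is a difference of two elements of $\Gamma_p$, which gives (i). The scalar $2$ lies in $\Gamma_p$, which gives (ii).
\end{proof}

We fix such an integer $m$ and put
\[
 c=c(E,K)=m^2.
\]

\begin{lemma}\label{irreducible}
Let $p$ be an odd prime such that $E[p]$ is an irreducible Galois module. Then $E[p]=\Z[G_p]\,P$ for every nonzero $P\in E[p]$, and $H^1(G_p,E[p])=0$.
\end{lemma}

\begin{proof}
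The first assertion is clear, and so is the second if $p\nmid\#G_p$. If $p\mid\#G_p$, then the irreducible group $G_p$ contains $\operatorname{SL}_2(\mathbb F_p)$ by \cite[Proposition 15]{Serre}. It therefore contains the scalar $-1$, and $H^1(G_p,E[p])$ is annihilated by both $2$ and $p$.
\end{proof}

\section{Construction of Classes with One Auxiliary Place}

In this section, $M$ is a finite $\Gal(\overline K/K)$-module annihilated by $n$, and
\[
 M^*=\Hom(M,\mu_n),\qquad L=K(M,\mu_n),\qquad G=\Gal(L/K).
\]
Let $S$ be a finite set of places containing the Archimedean places, the places dividing $n$, and the places ramified in $L$. For a finite set $\Sigma\supset S$, let $H^1_\Sigma(M)\subset H^1(K,M)$ be the finite group of classes unramified outside $\Sigma$.

We use the following duality theorems \cite[Chapter I, Corollary 2.3 and Theorems 2.6, 2.13 and 4.10]{Milne}. For every $v$, the cup product and the local invariant give a perfect pairing
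\[
 \langle\ ,\ \rangle_v:H^1(K_v,M)\times H^1(K_v,M^*)\longrightarrow\tfrac1n\Z/\Z.
\]
For $v\notin S$, the two unramified subgroups are exact annihilators of each other. Finally, a family $(x_v)\in\prod_{v\in\Sigma}H^1(K_v,M)$ comes from $H^1_\Sigma(M)$ if and only if
\begin{equation}\label{PT}
 \sum_{v\in\Sigma}\langle x_v,y_v\rangle_v=0\qquad\text{for all }y\in H^1_\Sigma(M^*).
\end{equation}

Put $H=H^1_S(M^*)$. Each $y\in H$ restricts to a homomorphism $\Gal(\overline K/L)\to M^*$, which satisfies
\begin{equation}\label{equivariant}
 y(g\sigma g^{-1})=g\,y(\sigma)\qquad (g\in\Gal(\overline K/K)).
\end{equation}
Let $\Omega$ be the fixed field of the common kernel of these homomorphisms. It is a finite Galois extension of $K$, unramified outside $S$. If a place $w\notin S$ has a Frobenius element $\sigma\in\Gal(\Omega/L)$, then $w$ splits completely in $L$, and for $y\in H$ we have
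\begin{equation}\label{frob}
 y_w=0\quad\Longleftrightarrow\quad y(\sigma)=0.
\end{equation}

\subsection{Prescribing the localizations}

\begin{theorem}\label{oneplace}
Let $a,b$ be positive integers and let $P\in M$. Suppose that
\[
 aM\subset\Z[G]\,P,\qquad bH^1(G,M^*)=0.
\]
Then, for every family $(x_v)\in\prod_{v\in S}H^1(K_v,M)$, there are a place $w\notin S$ and a class $\xi\in H^1_{S\cup\{w\}}(M)$ such that $\xi_v=ab\,x_v$ for all $v\in S$.
\end{theorem}

\begin{proof}
Fix an isomorphism of groups $\mu_n\cong\frac1n\Z/\Z$. For $\sigma\in\Gal(\Omega/L)$, define a character $f_\sigma$ of $H$ by
\[
 f_\sigma(y)=y(\sigma)(P).
\]
The map $\sigma\mapsto f_\sigma$ is a homomorphism, so the characters $f_\sigma$ form a group $\Lambda$. Let $H_0\subset H$ be their common kernel.

We claim that $abH_0=0$. Let $y\in H_0$. By \eqref{equivariant}, for all $g$ and $\sigma$,
\[
 y(\sigma)(gP)=g\bigl(y(g^{-1}\sigma g)(P)\bigr)=0.
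\]
So $y(\sigma)$ vanishes on $\Z[G]\,P$, and in particular on $aM$. This means that $ay$ restricts to zero over $L$. By the inflation-restriction sequence, $ay$ comes from $H^1(G,M^*)$, and hence $aby=0$.

Now consider the homomorphism
\[
 \lambda:H^1(K,M^*)\longrightarrow\tfrac1n\Z/\Z,\qquad
 \lambda(y)=\sum_{v\in S}\langle ab\,x_v,y_v\rangle_v.
\]
By the claim, $\lambda$ vanishes on $H_0$. Duality for finite abelian groups shows that $\lambda|_H\in\Lambda$, say $\lambda|_H=f_\sigma$. By the Chebotarev density theorem, there is a place $w\notin S$ with Frobenius element $\sigma$. Put $\Sigma=S\cup\{w\}$.

Suppose that $y\in H^1_\Sigma(M^*)$ satisfies $y_w=0$. Then $y\in H$, so $y(\sigma)=0$ by \eqref{frob}, and $\lambda(y)=f_\sigma(y)=0$. Therefore the restriction of $\lambda$ to $H^1_\Sigma(M^*)$ factors through the image of this group in $H^1(K_w,M^*)$. By local duality, there is $z\in H^1(K_w,M)$ su ch that
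\[
 \lambda(y)+\langle z,y_w\rangle_w=0\qquad\text{for all }y\in H^1_\Sigma(M^*).
\]
This is condition \eqref{PT} for the family consisting of the $ab\,x_v$ and $z$, which therefore comes from a class $\xi\in H^1_\Sigma(M)$.
\end{proof}

\subsection{Prescribing the period}
The next proposition needs no assumption on the Galois action. We will use it to make the period of the summands exactly $N$.

\beg\begin{proposition}\label{ramified}
Let $N\geq2$ and let $S$ be admissible for $N$. For infinitely many places $w\notin S$, there is a class $\zeta\in H^1_{S\cup\{w\}}(E[N])$ such that $\zeta_v=0$ for all $v\in S$, and $\rho(\zeta_w)\in H^1(K_w,E)$ has order $N$.
\end{proposition}

\begin{proof}
Take $M=E[N]$. Let $w\notin S$ be any place that splits completely in $\Omega$, and put $\Sigma=S\cup\{w\}$. Let $W$ be the image of $H^1_\Sigma(M^*)$ in $H^1(K_w,M^*)$. A class in $H^1_\Sigma(M^*)$ which is unramified at $w$ belongs to $H$, so it vanishes at $w$ by \eqref{frob}. Thus $W\cap H^1_{\ur}(K_w,M^*)=0$. Taking annihilators, we obtain
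\[
 W^\perp+H^1_{\ur}(K_w,M)=H^1(K_w,M).
\]
By \eqref{unram}, it follows that $\rho$ maps $W^\perp$ onto $H^1(K_w,E)[N]$. The latter group is dual to $H^1_{\ur}(K_w,M^*)\cong(\Z/N\Z)^2$. Choose $z\in W^\perp$ such that $\rho(z)$ has order $N$. The family which is zero on $S$ and equal to $z$ at $w$ satisfies \eqref{PT}, and so comes from a class $\zeta$ as required.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

We call a class in $H^1(K,E)$ \emph{$N$-decomposable} if it is a sum of two classes of index dividing $N$. By Proposition \ref{ob}(ii) and (iii), if $\eta,\xi\in H^1(K,E[N])$ satisfy $\Ob_N(\xi)=\Ob_N(\eta+\xi)=0$, then
\[
 \rho(\eta)=\rho(\eta+\xi)+\rho(-\xi)
\]
is $N$-decomposable. We first treat classes of prime power period.

\begin{proposition}\label{primepower}
If the period $n>1$ of $[C]$ is a power of a prime $p$, then $[C]$ is $nc_p$-decomposable.
\end{proposition}

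\begin{proof}
Put $N=nc_p$ and let $j:E[n]\to E[N]$ be the inclusion. Choose a lift $\eta\in H^1(K,E[n])$ of $[C]$, and a set $S$, admissible for $N$, outside which $\eta$ is unramified. For $v\in S$, let $Q_v$ be as in Lemma \ref{local}.

The Weil pairing identifies $E[N]^*$ with $E[N]$ and shows that $\mu_N\subset K(E[N])$. By Proposition \ref{image}, we may apply Theorem \ref{oneplace} with $M=E[N]$, $a=b=m_p$ and $x_v=\kappa_N(Q_v)$. We obtain a place $w$ and a class $\xi\in H^1_{S\cup\{w\}}(E[N])$. By \eqref{level},
\[
 \xi_v=c_p\,\kappa_N(Q_v)=j_*\kappa_n(Q_v)\qquad(v\in S).
\]
For $v\in S$, Proposition \ref{ob} now gives
\[
 \Ob_N(\xi_v)=0,\qquad
 \Ob_N(j_*\eta_v+\xi_v)=c_p\Ob_n(\eta_v+\kappa_n(Q_v))=0.
\]
Lemma \ref{reciprocity}, applied to $\xi$ and to $j_*\eta+\xi$, shows that both global obstructions vanish.
\end{proof}

\begin{proposition}\label{prime}
If $[C]$ has prime period $p$, then $[C]$ is $p$-decomposable.
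\end{proposition}

\begin{proof}
Let $\eta\in H^1(K,E[p])$ be a lift of $[C]$. We distinguish three cases.

\smallskip
\emph{Case 1: $p$ is odd and $E[p]$ is irreducible.} By Lemma \ref{irreducible}, Theorem \ref{oneplace} applies to $E[p]$ with $a=b=1$. The proof of Proposition \ref{primepower} then works with $N=n=p$.

\smallskip
\emph{Case 2: $p$ is odd and $E[p]$ has a Galois-stable subgroup $B$ of order $p$.} The Weil pairing gives an exact sequence
\[
 0\longrightarrow B\xrightarrow{\ i\ }E[p]\xrightarrow{\ \pi\ }B^*\longrightarrow0,
 \qquad \pi(Q)=e_p(-,Q).
\]
Let $F$ be a field containing $K$, and let $\chi\in H^1(F,B)$. Since $e_p$ is trivial on $B\times B$, we have $2\Ob_p(i_*\chi)=T(i_*\chi,i_*\chi)=0$. As $p$ is odd, we deduce that, over $F$,
\begin{equation}\label{line}
 \Ob_p(i_*\chi)=0,\qquad
 \Ob_p(\eta+i_*\chi)=\Ob_p(\eta)+\chi\cup\pi_*\eta.
\end{equation}

Choose a set $S$, admissible for $p$, outside which $\eta$ is unramified. For each $v\in S$, there is $x_v\in H^1(K_v,B)$ such that $\Ob_p(\eta_v+i_*x_v)=0$. Indeed, if $\pi_*\eta_v=0$, then $\eta_v$ lies in the image of $i_*$, and we take $x_v=0$. If $\pi_*\eta_v\neq0$, then cup product with $\pi_*\eta_v$ maps $H^1(K_v,B)$ onto $\Br(K_v)[p]$ by local duality, and we use \eqref{line}.

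The group $B$ is cyclic, and $K(B,\mu_p)/K$ has degree prime to $p$. So Theorem \ref{oneplace} applies to $M=B$ with $a=b=1$. It gives a place $w$ and a class $\chi\in H^1_{S\cup\{w\}}(B)$ with $\chi_v=x_v$ for $v\in S$. Then $\Ob_p(i_*\chi)=0$ by \eqref{line}, and $\Ob_p(\eta+i_*\chi)=0$ by Lemma \ref{reciprocity}.

\smallskip
\emph{Case 3: $p=2$.} Write $E$ as $y^2=f(x)$ with $f$ a monic cubic, and put $A=K[\theta]=K[x]/(f)$. We use the classical description of $2$-descent (see \cite{Cremona}). There is an isomorphism
\[
 H^1(K,E[2])\cong\ker\bigl(\Nm:A^\times/A^{\times2}\to K^\times/K^{\times2}\bigr).
\]
If $\delta\in A^\times$ has square norm and
\[
 \delta z^2=q_0(z)+q_1(z)\theta+q_2(z)\theta^2\qquad(z\in A),
\]
then the homogeneous space of $\delta$ is the curve $q_2(z)=q_1(z)+t^2=0$ in $\mathbb P^3$. This curve is a double cover of the conic $q_2=0$. Hence its index divides $2$ whenever the conic has a rational point. In particular, put $V=K+K\theta$ and let $\ell\in V$ be a unit of $A$. The element $\Nm(\ell)\ell$ has square norm, and its conic contains the point $z=1$. So its homogeneous space has index dividing $2$.

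Let $\delta$ represent $\eta$. After multiplying by a sufficiently general square, we may assume that $\delta$ takes three distinct values at the roots of $f$. Since $\dim V=2$ and $\dim A=3$, there are nonzero $\ell_1,\ell_2\in V$ with $\ell_1=\delta\ell_2$. If one of them vanished at a root of $f$, then both would, and they would be proportional. Then $\delta$ would take equal values at the other two roots, which we have excluded. Thus $\ell_1$ and $\ell_2$ are units, and
\[
 \Nm(\ell_1)\ell_1\cdot\Nm(\ell_2)\ell_2
 =\delta\cdot\Nm(\delta)\cdot\bigl(\Nm(\ell_2)\ell_2\bigr)^2
 \equiv\delta\pmod{A^{\times2}}.
\]
Therefore $[C]$ is $2$-decomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For each prime $p\mid n$, the $p$-primary component of $[C]$ is $N_p$-decomposable. If $n$ is squarefree, this is Proposition \ref{prime}. Otherwise $N_p$ is either $n_pc_p$ or $n_p^2$. In the first case we use Proposition \ref{primepower}. In the second case the component itself has index dividing $N_p$, and we take zero as the other summand.

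The index of a sum of classes divides the product of their indices, because the product of the homogeneous spaces maps to their sum. Adding the decompositions of the primary components, we see that $[C]$ is $N$-decomposable. By Proposition \ref{ob}(iii), there are $\xi_1,\xi_2\in H^1(K,E[N])$ such that
\[
 [C]=\rho(\xi_1)+\rho(\xi_2),\qquad \Ob_N(\xi_1)=\Ob_N(\xi_2)=0.
\]

Choose a set $S$, admissible for $N$, outside which $\xi_1$ and $\xi_2$ are unramified. Let $w$ and $\zeta$ be as in Proposition \ref{ramified}, and put
\[
 [C_1]=\rho(\xi_1+\zeta),\qquad [C_2]=\rho(\xi_2-\zeta).
\]
Their sum is $[C]$. Since $\zeta$ vanishes on $S$, Lemma \ref{reciprocity} gives $\Ob_N(\xi_1+\zeta)=\Ob_N(\xi_2-\zeta)=0$, so $I(C_i)\mid N$. By \eqref{unram}, the restrictions of $[C_1]$ and $[C_2]$ to $K_w$ are $\pm\rho(\zeta_w)$, which have order $N$. Hence
\[
 N\mid P(C_i)\mid I(C_i)\mid N.
\]
Finally, $w$ is the only place outside $S$ at which $C_1$ has no local point. The infinitely many choices of $w$ therefore give pairwise distinct decompositions.
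\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $[C]=[C_1]+[C_2]$ as in Theorem \ref{mainthm}. By the Riemann-Roch theorem, $C_i$ has an effective divisor of degree $N=I(C_i)$. Such a divisor is a closed point, whose residue field $L_i$ has degree $N$ over $K$.

(i) Let $A_i$ be the Weil restriction of $E_{L_i}$ to $K$, and let $\iota_i:E\hookrightarrow A_i$ be the canonical embedding. By Shapiro's lemma, $\iota_i$ induces the restriction map $H^1(K,E)\to H^1(L_i,E)$, so it annihilates $[C_i]$. The abelian variety
\[
 J=(A_1\times A_2)/(\iota_1,-\iota_2)(E)
\]
has dimension $2N-1$. The maps $(\iota_1,0)$ and $(0,\iota_2)$ induce the same homomorphism $E\to J$, which is injective because $\iota_1$ and $\iota_2$ are. It annihilates both $[C_1]$ and $[C_2]$, and hence $[C]$.

(ii) The Hochschild-Serre spectral sequence identifies the classes in $\Br(E)$ that vanish at the origin with $H^1(K,E)$, compatibly with extension of the ground field. Let $\alpha,\alpha_1,\alpha_2$ correspond to $[C],[C_1],[C_2]$. Since $\Br(E)$ injects into $\Br(K(E))$, the class $\alpha_i$ has order $N$ over $K(E)$. It is split by the extension $L_i(E)$ of degree $N$, so its division algebra $D_i$ has degree $N$. The algebra $D_1\otimes D_2$ represents $\alpha$ and has degree $N^2$, and the last assertion follows by comparing degrees.
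\end{proof}

\end{document}
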